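# A short proof of the positive factorization of canonical bases of higher level Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Jacon and Lecouvey proved that the transition matrix between the $\widehat{\mathfrak{sl}}_e$ and $\mathfrak{sl}_\infty$ canonical bases of a level $l$ Fock space is unitriangular with entries in $\mathbb N[v]$. We give a short proof. Each nonzero entry is a single coefficient of a Kazhdan–Lusztig element in the hybrid basis of Grojnowski and Haiman. We derive the positivity of these coefficients in about a page, from standard properties of Soergel bimodules and Yoneda's lemma. Triangularity follows from convexity.

## 1. Introduction

### The theorem

Fix $e\ge2$, $l\ge1$ and a multicharge $\kappa\in\mathbb Z^l$. The Fock space $\mathcal F=\bigoplus_n\mathcal F_n$ is the $\mathbb Q(v)$-vector space with basis the $l$-partitions, graded by size. It carries the actions of $U_v(\widehat{\mathfrak{sl}}_e)$ and $U_v(\mathfrak{sl}_\infty)$ defined in [JMMO]. Throughout, $\bullet$ stands for either $e$ or $\infty$.

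Each action comes with a bar involution of $\mathcal F_n$, recalled in §3. The canonical basis vector $G_\bullet(\lambda)$ is the unique bar-invariant vector in $\lambda+\sum_\mu v\mathbb Z[v]\mu$. Let $L_\bullet$ be the submodule generated by the empty $l$-partition, and let $K_\bullet$ be the set of $l$-partitions labelling its crystal. The $G_\bullet(\lambda)$ with $\lambda\in K_\bullet$ form a basis of $L_\bullet$ [U, BK].

We use the order of [AJL]. Fix rational numbers $1>\alpha_1>\dots>\alpha_l>0$ and an integer $m\le\min_c\kappa_c-n$. To an $l$-partition $\lambda$ of size $n$ attach the numbers
$$\lambda^{(c)}_j-j+\kappa_c-\alpha_c\qquad(1\le c\le l,\quad 1\le j\le\kappa_c-m).$$
Write $\lambda\succeq\nu$ if, for every $k$, the sum of the $k$ largest numbers for $\lambda$ is at least the corresponding sum for $\nu$. Lowering $m$ appends the same smaller numbers to both lists, so the order does not depend on $m$.

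**Theorem 1** (Ariki–Jacon–Lecouvey). *For $\lambda$ of size $n$, write*
$$G_e(\lambda)=\sum_{|\nu|=n}d_{\lambda\nu}\,G_\infty(\nu).$$

- (a) *$d_{\lambda\lambda}=1$, and $d_{\lambda\nu}\in v\mathbb N[v]$ for $\nu\ne\lambda$.*
- (b) *If $d_{\lambda\nu}\neq0$, then $\lambda\succeq\nu$.*
- (c) *If $d_{\lambda\nu}\ne0$ and $\lambda\in K_e$, then $\nu\in K_\infty$.*

In the notation of [AJL], parts (a) and (b) give the factorization $\Delta_e(v)=\Delta_\infty(v)\Delta^e_\infty(v)$. Part (c) restricts it to $D_e(v)=D_\infty(v)D_\infty^e(v)$, which quantizes the Geck–Rouquier factorization for Ariki–Koike algebras.

### Previous proofs

The only proof of Theorem 1 that I know of is the original one. It obtains triangularity from an analysis of Uglov's straightening relations. For positivity, it writes $d_{\lambda\nu}$ as a sum, over a symmetric group, of products of two polynomials. One factor is positive because Kazhdan–Lusztig structure constants are. The other is positive by a quoted theorem of Grojnowski and Haiman, which is Theorem 2 below.

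That theorem was proved with mixed Hodge modules in [GH]; see also [BMS]. Jensen and Patimo [JP] treat it with parity sheaves and hyperbolic localization. For finite Weyl groups, Mazorchuk and Srivastava [MS] interpret the hybrid basis in category $\mathcal O$.

The closest work is by Xie and Zhou [XZ], who prove Theorem 2 for all Coxeter groups using Soergel bimodules. They construct a parabolic support filtration and show that it is compatible with translation functors. They then split the resulting extensions over a subring, using $\operatorname{Ext}^1$ between standard bimodules and a modified bimodule structure [XZ, §§3–6].

### What is new

The statements of Theorems 1 and 2 are known. The proof here simplifies each of the three steps.

1. **Positivity (§2).** We prove Theorem 2 by showing that one Hom functor is representable. As in [XZ], we induct on Bott–Samelson bimodules and count dimensions with Soergel's Hom formula (compare [XZ, Lemma 3.3]). But an extension of representable functors splits automatically. This removes the parabolic filtration, its compatibility with translation functors, the $\operatorname{Ext}$ groups and the modified bimodule structure.
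2. **Reduction (Proposition 5).** Each nonzero $d_{\lambda\nu}$ equals one hybrid coefficient. The sum over the symmetric group and the second positivity theorem used in [AJL] are not needed.
3. **Triangularity (Lemma 6).** A convexity argument for one reflection replaces the straightening relations.

No result proved in [AJL] is used. Apart from the construction of the two bases and basic Hecke algebra facts, the inputs are Soergel's Hom formula and the character theorem for Soergel bimodules. Both are also inputs of [XZ]. They are the usual source of ordinary Kazhdan–Lusztig positivity, and neither concerns parabolic restriction or Fock spaces. Some input of this kind is to be expected, since for $l=1$ the $d_{\lambda\nu}$ are already parabolic affine Kazhdan–Lusztig polynomials [U].

## 2. Positivity in the hybrid basis

Let $(W,S)$ be a Coxeter system with $S$ finite. Its Hecke algebra $\mathcal H$ over $\mathbb Q(v)$ has standard basis $H_w$, with $(H_s-v^{-1})(H_s+v)=0$. The Kazhdan–Lusztig basis consists of the bar-invariant elements
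$$b_w\in H_w+\sum_{y<w}v\mathbb Z[v]H_y .$$
We have $b_s=H_s+v$, and $b_wb_s=(v+v^{-1})b_w$ if $ws<w$. Also
$$b_sH_x=\begin{cases}H_{sx}+vH_x&\text{if }sx>x,\\ H_{sx}+v^{-1}H_x&\text{if }sx<x.\end{cases}\tag{1}$$
Let $\langle\,,\rangle$ be the bilinear form for which the $H_w$ are orthonormal. By (1), left multiplication by $b_s$ is self-adjoint.

Fix $J\subset S$, with parabolic subgroup $W_J$ and subalgebra $\mathcal H_J$. Let $W^J$ be the set of shortest representatives of $W/W_J$. Every $h\in\mathcal H$ can be written uniquely as
$$h=\sum_{x\in W^J}H_x\,\rho_x(h),\qquad \rho_x(h)\in\mathcal H_J,$$
and the maps $\rho_x$ are right $\mathcal H_J$-linear. Define the *hybrid coefficients* by
$$\rho_x(b_w)=\sum_{z\in W_J}p_{xz,w}\,b_z .$$
They are the coordinates of $b_w$ in the hybrid basis $\{H_xb_z\}$. Since $H_xb_z\in H_{xz}+\sum_{y<xz}v\mathbb Z[v]H_y$, we have
$$p_{w,w}=1,\qquad p_{y,w}\in v\mathbb Z[v]\ \text{ if }y<w,\qquad p_{y,w}=0\ \text{ if }y\not\le w.\tag{2}$$

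**Theorem 2** ([GH] for Kac–Moody Weyl groups, [XZ] in general). *The polynomials $p_{y,w}$ have nonnegative coefficients.*

### Background on Soergel bimodules

Let $R$ be the ring of polynomial functions on the real reflection faithful representation of $W$ used in [EW], with linear functions in degree $2$. We work with graded $R$-bimodules. Juxtaposition means $\otimes_R$, the shift is $M(k)^i=M^{i+k}$, and $\operatorname{Hom}$ means maps of degree zero.

Put $B_s=R\otimes_{R^s}R(1)$. Let $\mathcal B_J$ be the full subcategory generated by $R$ and the $B_s$, $s\in J$, under products, shifts, finite sums and summands. Put $\mathcal B=\mathcal B_S$.

Let $R_x$ be $R$ with its right action twisted by $x$, so that $R_xR_y\cong R_{xy}$. Put $\Delta_x=R_x(-\ell(x))$. A *$\Delta$-flag* of $M$ is a filtration $M=M_0\supset M_1\supset\dots\supset0$ in which $M_i/M_{i+1}$ is a finite direct sum of bimodules $\Delta_y(k)$ with $\ell(y)=i$. The character $\operatorname{ch}M\in\mathcal H$ is the sum of the corresponding terms $v^kH_y$.

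We quote two theorems.

**(S1) Characters** ([So2], [EW, Theorem 1.1]). Every $B\in\mathcal B$ has a $\Delta$-flag, and $\operatorname{ch}(B_sB)=b_s\operatorname{ch}B$. Every object of $\mathcal B$ is a finite sum of shifts of indecomposables $B_w$, $w\in W$. Here $B_w$ is a summand of the product of the $B_s$ along any reduced word for $w$, and $\operatorname{ch}B_w=b_w$.

In particular, the characters of objects of $\mathcal B_J$ are exactly the $\mathbb N[v^{\pm1}]$-combinations of the $b_z$ with $z\in W_J$.

**(S2) Hom formula** ([So2, Theorem 5.15]). If $M$ has a $\Delta$-flag and $B\in\mathcal B$, then
$$\sum_k\dim\operatorname{Hom}(M,B(k))\,v^k=P(v)\,\langle\operatorname{ch}M,\overline{\operatorname{ch}B}\rangle,$$
where $P(v)$ is the Hilbert series of $R$. In [So2] the second argument is written as the $\nabla$-character of $B$, which equals $\overline{\operatorname{ch}B}$.

We also use three elementary facts. The functor $B_s\otimes_R-$ is self-adjoint. If $sx=xt$ with $s,t\in S$, then $x$ carries $R^t$ onto $R^s$, so $B_s\Delta_x\cong\Delta_xB_t$. Finally, the maps $f\otimes g\mapsto fg$ and $f\otimes g\mapsto f\,s(g)$ give exact sequences
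$$0\to R_s(-1)\to B_s\to R(1)\to0,\qquad 0\to R(-1)\to B_s\to R_s(1)\to0,\tag{3}$$
which split as sequences of right $R$-modules.

### The proof

Let $x\in W^J$ and $M\in\mathcal B_J$. For $z\in W_J$ we have $\ell(xz)=\ell(x)+\ell(z)$, so $\Delta_x\Delta_z\cong\Delta_{xz}$. Hence $\Delta_xM$ has a $\Delta$-flag, with character $H_x\operatorname{ch}M$. Thus (S2) gives, for $B\in\mathcal B$,
$$\sum_k\dim\operatorname{Hom}(\Delta_xM,B(k))\,v^k=P(v)\,\langle H_x\operatorname{ch}M,\overline{\operatorname{ch}B}\rangle.\tag{4}$$

**Proposition 3.** *For all $B\in\mathcal B$ and $x\in W^J$, the functor $M\mapsto\operatorname{Hom}(\Delta_xM,B)$ on $\mathcal B_J$ is represented by an object of $\mathcal B_J$.*

*Proof.* Call $B$ *good* if the assertion holds for all $x$. The bimodule $R$ is good: the functor is represented by $R$ if $x=1$, and is zero otherwise by (4). Shifts and sums of good objects are good. So are summands: by Yoneda's lemma, an idempotent of $B$ induces an idempotent of the representing object, whose image lies in $\mathcal B_J$.

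It remains to show that if $B$ is good, with representing objects $N_x$, then $B_sB$ is good. By adjunction,
$$\operatorname{Hom}(\Delta_xM,B_sB)\cong\operatorname{Hom}(B_s\Delta_xM,B).$$
By Deodhar's lemma [De, Lemma 2.1], there are two cases.

*Case 1: $sx=xt$ with $t\in J$.* The functor is
$$\operatorname{Hom}(\Delta_xB_tM,B)\cong\operatorname{Hom}(B_tM,N_x)\cong\operatorname{Hom}(M,B_tN_x).$$

*Case 2: $sx\in W^J$.* From (3) we get an exact sequence $0\to D'\to B_s\Delta_x\to D''\to0$, split as a sequence of right modules, with
$$(D',D'')=\begin{cases}(\Delta_{sx},\ \Delta_x(1))&\text{if }sx>x,\\ (\Delta_x(-1),\ \Delta_{sx})&\text{if }sx<x.\end{cases}$$
It yields an exact sequence, natural in $M$,
$$0\to\operatorname{Hom}(D''M,B)\to\operatorname{Hom}(\Delta_xM,B_sB)\to\operatorname{Hom}(D'M,B).\tag{5}$$
By (1), $\operatorname{ch}D'+\operatorname{ch}D''=b_sH_x$. Since $b_s$ is bar-invariant and self-adjoint,
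$$\langle H_x\operatorname{ch}M,\overline{\operatorname{ch}(B_sB)}\rangle=\langle(\operatorname{ch}D'+\operatorname{ch}D'')\operatorname{ch}M,\overline{\operatorname{ch}B}\rangle .$$
By (4), the dimension of the middle space in (5) is therefore the sum of the dimensions of the other two. So the last map is onto.

As $B$ is good, the first and last functors in (5) are represented by objects $N''$ and $N'$. Take $M=N'$ and choose a preimage of $\mathrm{id}_{N'}$. By Yoneda's lemma this gives a natural splitting of (5). Hence $N'\oplus N''$ represents the middle functor. ∎

*Proof of Theorem 2.* Let $N\in\mathcal B_J$ represent $M\mapsto\operatorname{Hom}(\Delta_xM,B_w)$. Evaluate on all shifts of $B_z$, for $z\in W_J$. Then (4) and (S2) give
$$\langle b_z,\rho_x(b_w)\rangle=\langle H_xb_z,b_w\rangle=\langle b_z,\overline{\operatorname{ch}N}\rangle .$$
The form is nondegenerate on $\mathcal H_J$, so $\rho_x(b_w)=\overline{\operatorname{ch}N}$. By (S1), this is an $\mathbb N[v^{\pm1}]$-combination of the $b_z$. ∎

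## 3. The two canonical bases

This section recalls how the bases are constructed. Fix $n$, and take $m$ to be a sufficiently negative multiple of $e$. Put $r_c=\kappa_c-m$ and $r=r_1+\dots+r_l$.

### Reflection groups

Let $W_\infty=\mathfrak S_r=\langle s_1,\dots,s_{r-1}\rangle$ act on $\mathbb R^r$ on the right by permuting coordinates. Let $W_e$ be the affine Weyl group obtained by adjoining
$$s_0:\ \xi\mapsto(\xi_r-e,\ \xi_2,\dots,\xi_{r-1},\ \xi_1+e).$$
Their Hecke algebras are $\mathcal H_\infty\subset\mathcal H_e$. We shall apply §2 with $W=W_e$ and $W_J=W_\infty$.

The closed fundamental chambers are
$$C_\infty=\{\xi_1\le\dots\le\xi_r\},\qquad C_e=\{\xi_1\le\dots\le\xi_r\le\xi_1+e\}.$$
We use the usual geometric description of descents.

**(R)** If $t\in W_\bullet$ is a reflection, then $wt<w$ exactly when $C_\bullet$ and $C_\bullet w$ lie on opposite sides of the hyperplane of $t$. In particular, if $a\in C_\bullet$, $1\le i<r$ and $(aw)_i>(aw)_{i+1}$, then $ws_i<w$.

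For $\xi\in\mathbb Z^r$, the orbit $\xi W_\bullet$ meets $C_\bullet$ in a single point $a$, whose stabilizer is a finite standard parabolic subgroup. Let $w_\bullet(\xi)$ be the **longest** $w\in W_\bullet$ with $aw=\xi$.

### Tensor space

Let $V$ be the $\mathbb Q(v)$-vector space with basis $u_\xi$, $\xi\in\mathbb Z^r$. With the convention $\xi_0=\xi_r-e$, it is a right $\mathcal H_e$-module under
$$u_\xi b_{s_i}=\begin{cases}u_{\xi s_i}+vu_\xi&\text{if }\xi_i<\xi_{i+1},\\ (v+v^{-1})u_\xi&\text{if }\xi_i=\xi_{i+1},\\ u_{\xi s_i}+v^{-1}u_\xi&\text{if }\xi_i>\xi_{i+1}.\end{cases}\tag{6}$$
For both values of $\bullet$,
$$V=\bigoplus_{a\in C_\bullet\cap\mathbb Z^r}u_a\mathcal H_\bullet .$$
The summand $u_a\mathcal H_\bullet$ is the parabolic module induced from the character $H_s\mapsto v^{-1}$ of the stabilizer of $a$. Its standard basis is $\{u_\xi:\xi\in aW_\bullet\}$; see [U, Proposition 3.8]. Define a bar involution on $V$ by $\psi_\bullet(u_ah)=u_a\bar h$.

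We recall the standard description of the Kazhdan–Lusztig basis of such a module ([De], [So1, §3]). For $\xi\in aW_\bullet$ there is a unique $\psi_\bullet$-invariant vector
$$c^\bullet_\xi\in u_\xi+\sum_{\eta\in aW_\bullet,\ w_\bullet(\eta)<w_\bullet(\xi)}v\mathbb Z[v]\,u_\eta .$$
The $\mathcal H_\bullet$-linear embedding $\iota_\bullet:u_a\mathcal H_\bullet\to\mathcal H_\bullet$ given by $u_ah\mapsto b_{w_\bullet(a)}h$ satisfies
$$\iota_\bullet(u_\xi)=\sum_{w\in W_\bullet,\ aw=\xi}v^{\ell(w_\bullet(\xi))-\ell(w)}H_w,\qquad\iota_\bullet(c^\bullet_\xi)=b_{w_\bullet(\xi)}.\tag{7}$$

### Fock space

Cut $\{1,\dots,r\}$ into consecutive blocks of sizes $r_l,r_{l-1},\dots,r_1$, labelled $l,l-1,\dots,1$. Let $I$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Call $\xi$ *strict* if $\xi_i<\xi_{i+1}$ for all $i\in I$. The wedge space is the quotient
$$\pi:V\to\Lambda=V\Big/\sum_{i\in I}Vb_{s_i}.$$
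It is a tensor product of $v$-exterior powers, with basis $\pi(u_\xi)$ for $\xi$ strict. Let $\mathcal L$ be the $\mathbb Z[v]$-span of this basis. By (6), $\pi(u_\eta)$ is zero if $\eta$ repeats an entry within a block. Otherwise it is $(-v)^k\pi(u_\xi)$, where $k\ge0$ and $\xi$ is obtained by sorting the blocks of $\eta$. Both involutions $\psi_\bullet$ descend to $\Lambda$.

For $\lambda$ of size $n$, let $\xi(\lambda)$ be the strict vector whose block $c$ consists of the numbers $\lambda_j^{(c)}-j+\kappa_c+1$, $1\le j\le r_c$. We embed $\mathcal F_n$ in $\Lambda$ by $\lambda\mapsto\pi(u_{\xi(\lambda)})$. *The two bar involutions of $\mathcal F_n$ are the restrictions of $\psi_e$ and $\psi_\infty$.*

For finite $e$ this is Uglov's definition [U, §§3–4]. He uses the extended affine Hecke algebra and base points with $1\le a_1\le\dots\le a_r\le e$. Its length-zero elements are bar-invariant and carry those points onto $C_e\cap\mathbb Z^r$, so his involution is $\psi_e$. For $\bullet=\infty$ it is the Schur–Weyl description of Lusztig's involution on a tensor product [FKK, Br]. These are also the models used in [AJL, §§5.2–5.3].

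The next lemma is standard; we include its proof.

**Lemma 4.** *If $\xi$ is not strict, then $\pi(c_\xi^\bullet)=0$. The $\pi(c_\xi^\bullet)$ with $\xi$ strict form a basis of $\Lambda$, and $G_\bullet(\lambda)=\pi(c^\bullet_{\xi(\lambda)})$.*

*Proof.* Suppose $\xi_i\ge\xi_{i+1}$ with $i\in I$. Then $w_\bullet(\xi)s_i<w_\bullet(\xi)$, by (R) if the inequality is strict and by maximality otherwise. So (7) gives $c^\bullet_\xi b_{s_i}=(v+v^{-1})c^\bullet_\xi$, whence $\pi(c_\xi^\bullet)=0$.

The remaining $\pi(c^\bullet_\xi)$ therefore span $\mathcal L$ over $\mathbb Z[v]$. They are congruent to the $\pi(u_\xi)$ modulo $v\mathcal L$, so they form a basis of $\mathcal L$, and they are bar-invariant. A bar-invariant element of $v\mathcal L$ has bar-invariant coordinates in $v\mathbb Z[v]$ in this basis, so it is zero. Apply this to $G_\bullet(\lambda)-\pi(c^\bullet_{\xi(\lambda)})$. ∎

## 4. Proof of Theorem 1

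### The coefficients

**Proposition 5.** *Let $\xi=\xi(\lambda)$ and $\gamma=\xi(\nu)$. Then*
$$d_{\lambda\nu}=\begin{cases}p_{w_e(\gamma),\,w_e(\xi)}&\text{if }\gamma\in\xi W_e,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The orbit $\xi W_e$ is a union of $\mathfrak S_r$-orbits, so in $V$ we can write
$$c^e_\xi=\sum_{\eta\in\xi W_e}d_\eta\,c_\eta^\infty .\tag{8}$$
Apply $\pi$. By Lemma 4, $d_{\lambda\nu}=d_\gamma$ if $\gamma\in\xi W_e$, and $d_{\lambda\nu}=0$ otherwise.

Assume $\gamma\in\xi W_e$. Let $a$ be the point of this orbit in $C_e$, and let $a'$ be the weakly increasing rearrangement of $\gamma$. Write $w_e(a')=xz$ with $x\in W^J$ and $z\in\mathfrak S_r$. The vector $ax$ is a rearrangement of $a'$, and it is weakly increasing by (R). So $ax=a'$.

The elements of $x\mathfrak S_r$ that send $a$ to $a'$ are thus the $xy$ with $a'y=a'$. The longest of them is $xz$, so $z=w_\infty(a')$. The first formula in (7) now gives
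$$\rho_x\iota_e(u_{a'})=\iota_\infty(u_{a'}).$$
Both maps are $\mathcal H_\infty$-linear, so they agree on $u_{a'}\mathcal H_\infty$, the span of the $u_\eta$ with $\eta\in\gamma\mathfrak S_r$. On every other $u_\eta$ with $\eta\in\xi W_e$, the map $\rho_x\iota_e$ vanishes, because $ax\mathfrak S_r=\gamma\mathfrak S_r$.

Applying $\rho_x\iota_e$ to (8) and using the second formula in (7), we get
$$\rho_x(b_{w_e(\xi)})=\sum_{\eta\in\gamma\mathfrak S_r}d_\eta\,b_{w_\infty(\eta)} .$$
The $w_\infty(\eta)$ in this sum are distinct, so $d_\gamma=p_{xw_\infty(\gamma),\,w_e(\xi)}$. Finally, setting $v=0$ in $\rho_x\iota_e(u_\gamma)=\iota_\infty(u_\gamma)$ shows that $xw_\infty(\gamma)=w_e(\gamma)$. ∎

*Proof of Theorem 1(a).* The map $w_e$ is injective on each orbit. So (a) follows from Proposition 5, (2) and Theorem 2. ∎

### The order

For $\beta\in\mathbb R^r$, let $\sigma_k(\beta)$ be the sum of its $k$ largest coordinates. This function is symmetric. It is also convex, being a maximum of linear forms.

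**Lemma 6.** *If $a,\theta\in C_\bullet$ and $y\le w$ in $W_\bullet$, then $\sigma_k(ay-\theta)\le\sigma_k(aw-\theta)$ for all $k$.*

*Proof.* We may assume that $y=wt<w$ for a reflection $t$. Its hyperplane has an equation $X_i-X_j=q$. Put $\eta=aw$ and $\beta=\eta-\theta$. By (R), after replacing $(i,j,q)$ by $(j,i,-q)$ if necessary,
$$\eta_i-\eta_j\ \ge\ q\ \ge\ \theta_i-\theta_j .$$
Thus $\delta=\eta_i-\eta_j-q$ satisfies $0\le\delta\le\beta_i-\beta_j$. The vector $\eta t-\theta$ is obtained from $\beta$ by subtracting $\delta$ from coordinate $i$ and adding it to coordinate $j$. So it lies on the segment joining $\beta$ to its image under the transposition $(i\,j)$. Convexity and symmetry give $\sigma_k(\eta t-\theta)\le\sigma_k(\beta)$. ∎

*Proof of Theorem 1(b).* Let $\theta$ have the entry $\alpha_c$ throughout block $c$. Then $\theta\in C_e$. By definition, $\lambda\succeq\nu$ means that $\sigma_k(\xi(\lambda)-\theta)\ge\sigma_k(\xi(\nu)-\theta)$ for all $k$.

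Suppose $d_{\lambda\nu}\ne0$. By Proposition 5 and (2), the vectors $\xi(\lambda)$ and $\xi(\nu)$ lie in one $W_e$-orbit, and $w_e(\xi(\nu))\le w_e(\xi(\lambda))$. Lemma 6 gives $\lambda\succeq\nu$. ∎

The same lemma shows that each of the two canonical bases is unitriangular for $\succeq$ in the basis of $l$-partitions. Indeed, $u_\eta$ occurs in $c^\bullet_\xi$ only if $\eta\in\xi W_\bullet$ and $w_\bullet(\eta)\le w_\bullet(\xi)$, and sorting the blocks of $\eta$ does not change $\sigma_k(\eta-\theta)$.

### The highest weight modules

*Proof of Theorem 1(c).* This step is the same as in [AJL]. Let $f_i$ be the lowering generators of $U_v(\widehat{\mathfrak{sl}}_e)$, and let $F_j$ and $T_j$ be the lowering and Cartan generators of $U_v(\mathfrak{sl}_\infty)$.

By the defining formulas [JMMO], $f_i$ adds a node of content $j\equiv i\pmod e$, weighted by a power of $v$. The exponent counts addable minus removable nodes of two kinds: those of content $j$ in later components, and those of content $j+ke$ with $k\ge1$. The first kind gives the exponent in $F_j$, and the second gives the eigenvalues of the $T_{j+ke}$. Hence
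$$f_i=\sum_{j\equiv i\ (\mathrm{mod}\ e)}\Big(\prod_{k\ge1}T_{j+ke}\Big)F_j ,$$
where only finitely many terms and factors act nontrivially on any given vector. So each $f_i$ preserves $L_\infty$, and $L_e\subset L_\infty$.

If $\lambda\in K_e$, then $G_e(\lambda)$ therefore lies in $L_\infty$, which is spanned by the $G_\infty(\nu)$ with $\nu\in K_\infty$. ∎
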